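# Escape of a linear chain after arbitrarily weak driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a very weak resonant field drives a chain of coupled units out of a cubic metastable well. We prove that in long chains this effect has no threshold. A single period of an arbitrarily weak field leads to escape from suitable states of arbitrarily small total energy. The same states stay in the well if either the field or the coupling is removed. Under permanent driving of any frequency and any sufficiently small amplitude, arbitrarily small random displacements escape within a fixed time, with a probability that tends to one as the chain grows. The coupling is fixed and need not be weak: every value up to twice the simulated one is covered, and so is almost every larger value.

---

The noise-free exit of a chain from a metastable well has been explored mainly by simulation. When enough energy is supplied at the start, modulational instability gathers it into a critical nucleus [1,2]. When the chain starts almost at rest, an external field can supply it. Hennig, Mulhern, Burbanks and Schimansky-Geier [3] observed that 100 units escape under a field of amplitude 0.003 whose frequency lies near the lower edge of the phonon band, while uncoupled units do not (see the review [4]). The analytical work known to us concerns the linear stage of the instability [2,5], energy criteria for collapse [6], or a single forced particle [7]. It does not follow a chain from small amplitude up to the barrier, and it leaves open whether the field can be made weaker still.

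Our aim is to prove that the field can be arbitrarily weak and can be switched off after one period. The difficulty is that, at fixed coupling and small amplitude, only long waves are unstable. The short waves are neutral, and they can resonate during the long time needed to concentrate the energy. We describe the concentration by Whitham's modulation theory [8], whose ellipticity expresses modulational instability [9]. The justifications of that theory known to us treat the nonlinear Schrödinger equation with analytic data or in the hyperbolic case [10]. Here we solve a boundary value problem in space and time instead. Resonances are removed by eigenvalue monotonicity, an idea due to Wegner and used in Nash–Moser theory [11]. The final crossing uses a growing mode in the manner of Grenier [12].

The model is that of [2,3], a ring of $N$ units with
$$\ddot q_n+\omega_0^2q_n-aq_n^2-\kappa\Delta q_n=F(t),\qquad \Delta q_n=q_{n+1}+q_{n-1}-2q_n. \tag{1}$$
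The sign of the coupling is the one that gives the phonon band of [3]. Scaling sets $\omega_0=a=1$:
$$\ddot q_n+q_n-q_n^2-\kappa\Delta q_n=F(t). \tag{2}$$
The barrier now lies at $q=1$ and has height $1/6$. The simulations in [3] correspond to $\kappa=0.05$ and $|q_n(0)|<0.05$. We say that the chain *escapes* when the solution ceases to exist in finite time. By the energy balance, this requires that some unit travel arbitrarily far beyond the barrier.

For $F=0$ the chain has uniform oscillations $q_n=x(t)$ of energy $E=e/6$ per unit, $0<e<1$. We start them at the outer turning point $x_+(e)$, denote their period by $2\pi m$, and write $x(ms)=X(s;m)$.

**Theorem.** *Fix $e_0\in(0,1)$. The following holds for every $\kappa\in(0,1/10]$ and for almost every $\kappa>1/10$. For each $\delta>0$ there are $N_0,T,\eta>0$ and numbers $b_n$, $|n|\le N_0$, with $\sum b_n^2<\delta^2$, such that the chain escapes before time $T$ whenever $N>2N_0$, $|F|\le\eta$, all $|q_n(0)|,|\dot q_n(0)|\le1$, and*
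$$|q_n(0)-x_+(e_0)-b_n|+|\dot q_n(0)|\le\eta\qquad(|n|\le N_0).$$

The consequences for the driven chain are drawn after the proof. We begin with two elementary facts, the first obtained by the test-function method [13].

**Lemma 1.** *There is $K=K(\kappa)\ge2$ with this property. If $|F|\le1$, the initial data are bounded by 1, and the solution exists up to time $t+1$, then all $|q_n(t)|\le K$.*

*Proof.* Put $\rho_n=2^{-\mathrm{dist}(n,n_0)}$, so that $|\Delta\rho_n|\le2\rho_n$. Summation by parts gives
$$\frac{d^2}{dt^2}\sum\rho_nq_n\ge\frac12\sum\rho_nq_n^2-C.$$
Integrate against $\chi^4$, where $\chi$ is a bump of fixed small width centred at $t$. Since $|(\chi^4)''|\le C\chi^2$, Young's inequality bounds $\int\chi^4q_{n_0}^2dt$. Thus every $q_n$ is bounded in $L^2$ near $t$. By (2), $\ddot q_n$ is then bounded in $L^1$, which bounds $q_n(t)$. Very small $t$ are covered by local existence. ∎

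**Lemma 2.** *There is $c_0=c_0(\kappa)$ with this property. Let two solutions be bounded by $K+2$ on and next to the cone $t_0\le t\le t_1$, $|n|\le n_1+c_0(t_1-t)$. Let their data at $t_0$ and their forces differ by at most $\eta$. Then at time $t_1$ their positions and velocities differ by $O(e^{-n_1/2}+\eta e^{c_0(t_1-t_0)})$ for $|n|\le n_1/2$.*

This is Gronwall's inequality in the supremum norm with weight $e^{-|n-n'|}$, centred at the site $n'$ in question. We take $c_0$ larger than the Gronwall constant. The same argument applies to the linearised equation.

Next we examine the uniform oscillation and its stability. Let $\langle\cdot\rangle$ denote the time average, and put $\bar x=\langle x\rangle$ and $D=e-\bar x$. Averaging $\frac{d}{dt}(x^j\dot x)$ for $j=0,1,2$ gives
$$\langle x^2\rangle=\bar x,\qquad \langle x^3\rangle=\frac{6\bar x-e}{5},\qquad \langle x^4\rangle=\frac{9(6\bar x-e)}{35}-\frac{2e\bar x}{7}. \tag{3}$$
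Hence $\langle\dot x^2\rangle=D/5$ and $\langle x\dot x^2\rangle=(5e\bar x-6\bar x+e)/35$. In particular $0<D<e$. The $E$-derivatives of $I=\oint\dot x^2dt$ and of $\oint x\dot x^2dt$ are $\oint dt$ and $\oint x\,dt$. Solving these two relations yields
$$m\frac{de}{dm}=\frac{6e(1-e)}{D},\qquad m\frac{d\bar x}{dm}=\frac{e-2e\bar x+\bar x^2}{D}. \tag{4}$$
So $m$ increases with $e$, from 1 to $\infty$, and $I'(m)>0$.

A perturbation $y(t)e^{ikn}$ obeys Hill's equation
$$\ddot y+Vy=0,\qquad V=1+\mu-2x,\qquad \mu=4\kappa\sin^2(k/2). \tag{5}$$
At $\mu=0$ its solutions are $\dot x$ and $\partial_Ex$, and the monodromy matrix is a nontrivial Jordan block. Variation of constants gives the trace $2+\Theta\mu+O(\mu^2)$, with $\Theta=2\pi I\,dm/dE>0$. Since $\dot x$ has two zeros per period, $\mu=0$ is the top of the second band, and the gap above it is open. Near this edge the solution $y_\tau$ with multiplier $e^{i\tau}$ belongs to
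$$\mu(\tau)=-\tau^2/\Theta+O(\tau^4). \tag{6}$$

The stable waves with $\mu>0$ are the source of resonances. We need to know how they respond to a change of $m$. In the phase variable $s=t/m$ the quadratic form of (5) is
$$B_0(y)=\int_0^{2\pi}\big(m^{-1}|y'|^2-mV|y|^2\big)\,ds .$$

**Lemma 3.** *Let $0<\mu\le2/5$, and let $y\ne0$ be a Floquet solution of (5) with a multiplier of modulus one. Then $\partial_mB_0(y)>0$, the derivative being taken at fixed $y(s)$ and $\mu$.*

*Proof.* Assume first that the monodromy is not $\pm$ the identity, and allow $\mu\le0.42$. Then $|y|^2$ spans the periodic solutions of $\dddot\Lambda+4V\dot\Lambda+2\dot V\Lambda=0$. Substitution shows that Hermite's polynomial [14]
$$\Lambda=x^3+\big(\tfrac65\mu-\tfrac32\big)x^2+\Lambda_1x+\Lambda_1\big(\mu+\tfrac34\big)+\tfrac e2,\qquad \Lambda_1=\tfrac{24}{25}\mu\big(\mu-\tfrac54\big),$$
is such a solution. At $x=x_+$ it equals $\frac{24}{25}\mu\,[\frac54x^2+(\mu-\frac54)(x+\mu+\frac34)]$. The bracket is convex in $x$ and negative at 0 and at 1. So $|y|^2$ is a negative multiple of $\Lambda$.

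Since $B_0(y)=0$, we have $\partial_mB_0=2\int(m\,\partial_mX-V)|y|^2ds$. Let $\Pi$ be a primitive of the polynomial $\Lambda$, with its coefficients held fixed. We must show that $m\,\partial_m\langle\Pi(X)\rangle-\langle V\Lambda\rangle<0$. From (3),
$$\langle V\Lambda\rangle=A_0+A_1\bar x,\qquad \partial_{\bar x}\langle\Pi\rangle=-A_1,\qquad \partial_e\langle\Pi\rangle=\tfrac1{28}-\tfrac{2}{25}\mu-\tfrac1{14}\bar x,$$
where
$$A_0=(\mu+1)\big(\mu+\tfrac34\big)\Lambda_1+\big(\tfrac3{14}+\tfrac{39}{50}\mu\big)e,\qquad A_1=\tfrac3{14}-\tfrac37e+\tfrac{51}{50}\mu-\tfrac{24}{25}\mu^3 .$$
With (4), the quantity in question is $24\mu/(25D)$ times
$$D\Big[(\mu+1)\big(\mu+\tfrac34\big)\big(\tfrac54-\mu\big)-e\big(\tfrac{15}8-\mu^2\big)\Big]-e(1-e)\big(\tfrac{25}{16}-\mu^2\big). \tag{7}$$
For $\mu\le0.42$ we have $(\mu+1)(\mu+\frac34)<\mu+\frac54$. The square bracket is therefore less than $(1-e)(\frac{25}{16}-\mu^2)$. As $0<D<e$, expression (7) is negative.

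It remains to exclude the monodromies $\pm$ identity. Follow the eigenvalue $\mu$ in the third band at a fixed multiplier close to $-1$. It is close to $5/4$ as $m\to1$. By what we just proved, it increases with $m$ whenever it is at most $0.42$, so it never falls to that value. Hence a spectral value in $(0,2/5]$ lies in the third band, below its upper edge. The lower edge is simple because the second gap is open. ∎

We now construct a slowly modulated wave whose amplitude grows from $e_0$ almost to the barrier. For small delays $d$ the chain has travelling waves $q_n=X(s;m,d)$, $t=ms+dn$, where
$$m^{-2}X''+X-X^2=\kappa\,[X(s+d/m)+X(s-d/m)-2X].$$
At $d=0$ the kernel of the self-adjoint linearisation $L$ is spanned by the odd function $X'$. The implicit function theorem thus gives an even $2\pi$-periodic profile, smooth in all arguments and even in $d$. The kernel of $L$ is still spanned by $X'$.

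Let $h$ be small, $\xi=hn$ and $\sigma=hs$. We let unit $n$ reach the phase $s$ at time $t=\mathcal T(\xi,\sigma)/h$, with displacement
$$Q_n=X(s;\mathcal T_\sigma,\mathcal T_\xi)+hY(s,\xi,\sigma), \tag{8}$$
where $Y$ is $2\pi$-periodic in $s$. At that instant its neighbours have phases $s+\theta_\pm$, defined by $\mathcal T(\xi\pm h,\sigma+h\theta_\pm)=\mathcal T(\xi,\sigma)$. Insert (8) into (2) with $F=0$, using $d/dt=\mathcal T_\sigma^{-1}(\partial_s+h\partial_\sigma)$. The residual is $\mathcal R=h(LY+H)+O(h^2)$, with $H$ linear in $\nabla^2\mathcal T$. At a point where $\mathcal T_\xi=0$ and $\mathcal T_\sigma=m$,
$$H=\big(2m^{-2}\partial_mX'-m^{-3}X'\big)\mathcal T_{\sigma\sigma}+\kappa m^{-1}X'\,\mathcal T_{\xi\xi}.$$
The solvability condition $\int X'H\,ds=0$ is Whitham's equation
$$\mathcal A(\nabla\mathcal T):\nabla^2\mathcal T=0. \tag{9}$$
At $d=0$ it is proportional to $I'(m)\mathcal T_{\sigma\sigma}+\kappa mI\,\mathcal T_{\xi\xi}=0$. It is therefore elliptic for small $d$.

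We solve (9) on the lens
$$|\sigma|<R,\qquad |\xi|<\Gamma w,\qquad w=\frac{R^2-\sigma^2}{2R},\qquad R=h^{-4}.$$
Here $\Gamma=10c_0(m_1+1)$, and $m_1>m_0=m(e_0)$ is an integer chosen later. Let $\|\cdot\|_{j,r}$ be the supremum of $w^{-r}$ times the scale-invariant $C^{j,1/2}$ norm on balls whose radius is a small multiple of $w$.

The function $\Xi=2\Gamma^2w-\xi^2/w$ is concave and comparable to $w$, and $\Xi_{\xi\xi}=-2/w$. For $0<r\le1$ and any uniformly positive matrix $\mathcal A$, it follows that $\mathcal A:\nabla^2\Xi^r\le-Cw^{r-2}$ with $C>0$. The maximum principle and the Schauder estimates [15] now solve $\mathcal A:\nabla^2\vartheta=\mathcal S$ with zero boundary values, and give
$$\|\vartheta\|_{j+2,r}\le C_j\|\mathcal S\|_{j,r-2}, \tag{10}$$
uniformly in $R$, provided the norms $\|\mathcal A\|_{j,0}$ are bounded. We use $r=1$ and $r=1/4$.

Let $f$ be smooth and monotone, equal to $m_1$ on $(-\infty,0]$ and to $m_0$ on $[1,\infty)$. For small $\alpha$ put
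$$\mathfrak m(\sigma)=f(\alpha\ln w)+p,$$
and let $\mathfrak m=m_1+p$ for $|\sigma|\ge R$. One parameter is kept free in order to avoid resonances:

- If $\kappa\le1/10$, it is $p\in[0,h^3]$, and $\partial$ denotes $\partial/\partial p$.
- Otherwise $p=0$, the coupling ranges over a compact interval, and $\partial$ denotes $-\partial/\partial\kappa$.

Write $\mathcal T_0=\int_0^\sigma\mathfrak m+\vartheta$. Since $\|\mathfrak m'\|_{j,-1}=O(\alpha)$, estimate (10) with $r=1$ turns (9) into a contraction on a ball $\|\vartheta\|_{2,1}\le C\alpha$. Higher norms follow from the Schauder estimates. The linearisation of (9) has first-order coefficients $O(\alpha/w)$, so (10) holds for it too. Applying this to $\partial\vartheta$, we obtain
$$\nabla\mathcal T_0=(\mathfrak m,0)+O(\alpha),\qquad \partial\nabla\mathcal T_0=(\partial\mathfrak m,0)+O(\alpha), \tag{11}$$
with constants independent of $R$. Moreover, $\mathfrak m'$ is supported in $1\le w\le e^{1/\alpha}$. So (10) with $r=1/4$ bounds $\|\vartheta\|_{j,1/4}$, with constants depending on $\alpha$ but not on $R$.

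Corrections $\mathcal T=\sum h^i\mathcal T_i$ and $Y=\sum h^iY_i$ are added in the usual way [8]. The coefficient of $h^{i+1}$ in $\mathcal R$ consists of $LY_i$, the linearisation of $LY_0+H$ applied to $\mathcal T_i$, and known terms. Its projection on $X'$ is the linearised equation (9) for $\mathcal T_i$. The remaining part determines $Y_i\perp X'$.

We cut the sources off smoothly between $w=1/4$ and $w=1/8$. Every known term contains a factor $Y$ or a second or higher derivative of $\mathcal T$. By induction these terms are $O(w^{-7/4})$, so (10) applies with $r=1/4$ at every order. After finitely many steps we have, for $w\ge1/4$ and $|\xi|\le0.9\,\Gamma w$,
$$\mathcal R=O(h^{70}),\qquad \nabla\mathcal T=(m_0+p,0)+O(w^{-3/4}),\qquad \nabla^2\mathcal T,\;Y=O(w^{-7/4}). \tag{12}$$
The first bound also holds for $\dot{\mathcal R}$, and (11) persists for $\mathcal T$ when $h$ is small. By uniqueness, $\mathcal T$ is even in $\xi$ and odd in $\sigma$. Likewise $Q_n$ is even in $s$, and hence in $t$.

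The central step is to invert the linearisation about $Q$ on the core
$$\mathcal P=\{w\ge\tfrac12,\ |\xi|\le\tfrac12\Gamma w\}.$$
With $m_n(s)=\mathcal T_\sigma(hn,hs)$ and $\theta_n=\theta_+$, its quadratic form is
$$B(v)=\sum_n\int\Big[m_n^{-1}v_n'^2-m_n(1-2Q_n)v_n^2-\kappa m_n\big(v_{n+1}(s+\theta_n)-v_n(s)\big)^2\Big]ds. \tag{13}$$
The associated operator in $L^2(ds)$ is $Pv=-m_n[\ddot v+(1-2Q)v-\kappa\Delta v]$. Time translation gives the approximate null vector $\psi=\dot Q$, which is odd in $s$.

Outside a neighbourhood of the core we use an even cutoff to interpolate $m_n,Q_n,\theta_n,\psi$ to the reference values
$$\mathfrak m,\qquad X(s;\mathfrak m),\qquad 0,\qquad X'(s;\mathfrak m)/\mathfrak m .$$
We then close up periodically in $n$ and $s$, with periods $O(h^{-5})$, the latter a multiple of $2\pi$. By (11), all coefficients and their $\partial$-derivatives are everywhere within $O(\alpha)$ of the reference values.

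The function $\varrho=P\psi$ and its $\partial$-derivative are thus $O(\alpha)$, and $\varrho=O(h^{70})$ near $\mathcal P$. We remove it. Let $\varrho_c,\psi_c$ be the restrictions to the cell $c=\{n\}\times[2\pi j,2\pi(j+1)]$, and put $e_c=\psi_c/\|\psi_c\|^2$. The symmetric operator
$$P_1v=\sum_c\big[\varrho_c(e_c,v)+e_c(\varrho_c,v)-(\varrho_c,\psi)\,e_c(e_c,v)\big]$$
satisfies $P_1\psi=\varrho$. From now on $P$ stands for $P-P_1$, and $B$ for its form. Then $P\psi=0$ exactly, and $P$ commutes with $s\mapsto-s$.

**Lemma 4.** *Let $\alpha$ be small, and then $h$ small. Outside a parameter set of measure $O(h^5)$, the operator $P$ is invertible on even functions, and $\|P^{-1}\|_{L^2\to H^2}\le Ch^{-26}$.*

*Proof.* We first pass to variables that ignore $\psi$. At the nodes $s_j=\pi/2+2\pi j$ the function $\psi$ is bounded away from zero. For $c=(n,j)$, let $\beta_c$ be a smooth partition of unity by translates of one function, with $\beta_c$ supported on unit $n$ between $s_{j-1}$ and $s_{j+1}$. Write
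$$v=\Phi\psi+u,\qquad \Phi=\sum_c\varphi_c\beta_c,\qquad \varphi_c=v_n(s_j)/\psi_n(s_j),$$
so that $u$ vanishes at the nodes. Let $g$ be the discrete gradient of $\varphi$. Put $z=(g,u)$ and $\|z\|^2=\|g\|_{\ell^2}^2+\|u\|_{H^2}^2$.

Any symmetric form $\mathcal Q$ of finite range with $\mathcal Q(\psi,\cdot)=0$ satisfies
$$\mathcal Q(v)=\mathcal Q(u)+2\sum_c\mathcal Q\big((\Phi-\varphi_c)\psi,\beta_cu\big)-\frac12\sum_{c,c'}\mathcal Q(\beta_c\psi,\beta_{c'}\psi)(\varphi_c-\varphi_{c'})^2 .$$
Each difference is a sum of values of $g$ along a fixed short path. So $\mathcal Q$ is a bounded form of finite range in $z$. In the same way $Pv=Pu+P((\Phi-\varphi_c)\psi)$ near $c$ is a local linear function of $z$. These expressions make sense even when $g$ is not a gradient.

Put $Gv=\Phi\,\partial\psi$. Differentiating $B(\psi,\cdot)=0$ shows that the form $\mathcal Q_0(v)=\partial B(v)+2B(Gv,v)$ annihilates $\psi$. We claim that there are $\gamma_0,\gamma_1,\gamma_2>0$ such that
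$$\mathcal Q_0-\gamma_1B+\gamma_2\big(\|Pv\|^2+\|\mathrm{curl}\,g\|^2\big)\ge\gamma_0\|z\|^2. \tag{14}$$

Consider first a uniform background with constant $m$, and decompose into Bloch waves with quasi-momenta $(k,\tau)$. Take $z\ne0$ in one fibre, with $Pv=0$ and $\mathrm{curl}\,g=0$.

*Suppose $(k,\tau)\ne(0,0)$.* Then $z$ comes from a Bloch wave $v=e^{ikn}y(s)$, where $y$ solves (5). Here $\mu>0$, because the only multiplier at $\mu=0$ is 1. We have $B=0$ and $\mathcal Q_0=\partial B$. If the parameter is $p$, then $\partial B>0$ by Lemma 3. If it is $-\kappa$, then $\partial B=m\mu\kappa^{-1}\|y\|^2>0$.

*Suppose $(k,\tau)=(0,0)$.* Then $g$ determines $u$, since a periodic solution vanishing at the nodes is zero. For real $g$, the solution is the limit of $v=e^{ikn}y_\tau/(i\epsilon)$, with $(k,\tau)=\epsilon(g_1,g_2)$, $y_0=\psi$ and $\epsilon\to0$. By (6),
$$B=-m\|\psi\|^2\big(\kappa g_1^2+g_2^2/\Theta\big).$$
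This form is negative definite. We fix $\gamma_1$ so large that $\mathcal Q_0-\gamma_1B>0$ here as well.

Now suppose that (14) failed in some fibre for each $\gamma_2\to\infty$, with $\gamma_0=1/\gamma_2$. We would obtain unit vectors with $Pv\to0$ and $\mathrm{curl}\,g\to0$. Along a subsequence, $(k,\tau,m,\kappa)$ and $g$ converge, and $u$ converges in $H^1$. The equation then gives convergence in $H^2$. The limit is a unit vector of the kind just examined, with $\mathcal Q_0-\gamma_1B\le0$. This contradiction proves (14) for uniform backgrounds, with constants independent of $\alpha$ and $h$.

For the actual background, split $z$ by a smooth partition $\sum\chi_i(s)^2=1$ into windows of length $h^{-1/2}$. The forms have finite range, so this costs $O(h^{1/2})\|z\|^2$. On each window they differ from those of a uniform background by $O(\alpha)+o(1)$ as $h\to0$. Thus (14) holds after halving $\gamma_0$.

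Let $v$ be a normalised even eigenfunction with eigenvalue $\zeta$, $|\zeta|\le h^{11}$. It is orthogonal to $\psi$, so the discrete Poincaré inequality gives $1\le Ch^{-5}\|z\|$. Also $B(v)$, $B(Gv,v)$ and $\|Pv\|^2$ are $O(|\zeta|)$. Hence (14) yields
$$\partial B(v)\ge C^{-1}h^{10}-C|\zeta|\ge h^{11}.$$

The ordered eigenvalues are Lipschitz in the parameter. Almost everywhere, their derivatives are values of $\partial B$ on normalised eigenfunctions. Each of them therefore crosses $[-h^{11},h^{11}]$ in one direction only. It lies in $[-h^{26},h^{26}]$ on a set of measure at most $2h^{15}$. Only $O(h^{-10})$ eigenvalues can lie below 1, since $B(v)\ge C^{-1}\|v'\|^2-C\|v\|^2$ and the total length is $O(h^{-10})$. Summing gives the measure estimate, and the equation gives the $H^2$ bound. ∎

For $\kappa\le1/10$ we can thus pick a good $p\in[0,h^3]$ for every small $h$. For larger couplings we take $h=1/j$. By the Borel–Cantelli lemma, almost every $\kappa$ is good for all large $j$, simultaneously for all integers $m_1$.

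The modulated wave brings part of the chain close to the barrier. The crossing itself is accomplished by an unstable mode. Fix $k=2\pi/J$, with an integer $J\ge2$ so large that $\mu\le10^{-3}$.

**Lemma 5.** *There is $m_*>m_0$ such that the uniform oscillation $x(t)$ with $m=m_*$ has the following properties.*

(a) *The propagator of the linearised chain on $\ell^\infty(\mathbb Z)$ is $O(e^{1.001(t-t')})$ for $t\ge t'$.*

(b) *There is a solution $x+U$, $J$-periodic in $n$, with $U=y(t)\cos kn+O(e^{2\lambda t})$ as $t\to-\infty$. Here $y$ is a Floquet solution with exponent $\lambda\in(0.999,1.001)$, and the expansion also holds for $\dot U$. The quantity $\max_n|x+U_n|$ reaches $K+1$ at a first time $t_\sharp$.*

*Proof.* As $m\to\infty$, the difference $1-x$ is bounded, uniformly in $m$, by a decaying exponential of the distance to the nearest inner turning time. Near such a time it tends to $\frac32\mathrm{sech}^2(t/2)$. Its integral over a period is therefore bounded. The linearisation about $x\equiv1$ is $\ddot v=(1+\kappa\Delta)v$, whose generator is bounded and has spectrum in $\mathrm{Re}\le1$. Gronwall's inequality gives (a) for large $m$, with a uniform constant.

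Put $\nu=\sqrt{1-\mu}>0.9994$. The limiting equation $\ddot y=(\nu^2-3\,\mathrm{sech}^2(t/2))y$ has solutions decaying at both ends only for $\mu=-5/4,\,0,\,3/4$. So the solution that behaves as $e^{\nu t}$ at $-\infty$ behaves as $a_\nu e^{\nu t}$ at $+\infty$, with $a_\nu\ne0$. The monodromy of (5), based at $t=0$, is then $e^{2\pi m\nu}(a_\nu\Pi_++o(1))$, where $\Pi_+$ projects on the growing direction. It follows that $\lambda\to\nu$. With $y(0)=\epsilon_0$, we also get $|y|+|\dot y|\le C\epsilon_0e^{\lambda t}$ for $t\le0$, uniformly in $m$, and $y\to\epsilon_0e^{\nu t}$ locally.

Since $2\lambda>1.001$, Duhamel's formula from $-\infty$ determines $U-y\cos kn=O(\epsilon_0^2e^{2\lambda t})$ on $t\le0$ by contraction. The small number $\epsilon_0$ is independent of $m$.

Along a subsequence $m\to\infty$, the function $U$ converges to a solution of
$$\ddot U=U+U^2+\kappa\Delta U,\qquad U=\epsilon_0e^{\nu t}\cos kn+O(e^{2\nu t}).$$
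Its mean $\overline U$ over $J$ sites is $O(e^{2\nu t})$ and obeys $\ddot{\overline U}=\overline U+\overline{U^2}$. Hence
$$\overline U(t)=\int_{-\infty}^t\sinh(t-t')\,\overline{U^2}(t')\,dt' .$$
This is positive and increasing, and $\ddot{\overline U}\ge\overline U^{\,2}$. So the limit solution blows up. Continuous dependence gives (b) for a large $m=m_*$. ∎

We can now prove the Theorem. Choose $m_1>m_*+1$, then $\alpha$, and finally $h$ with a good parameter value.

On the axis $\xi=0$ we have $\mathcal T_\xi=0$. By (11), $\mathcal T_\sigma=m_*$ at some $\sigma_*>0$ with $1\le w(\sigma_*)\le e^{1/\alpha}$. Let $t_*$ be the time at which the phase of unit 0 is the multiple of $2\pi$ nearest to $\sigma_*/h$. Put $t'=t-t_*$ and $n_h=\ln^2(1/h)$. By (12),
$$Q_n=x(t')+O(h^{0.9})\qquad\text{for }|n|,|t'|\le n_h,$$
where $x$ is the oscillation of Lemma 5. Let $\hat Q$ equal $Q$ for $|n|\le n_h$ and $x$ elsewhere.

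Define $t_1'<t_2'$ by $e^{\lambda t_1'}=h^{60}$ and $e^{\lambda t_2'}=h^{30}$. The interval $[t_1',t_\sharp]$ has length $O(\ln(1/h))$. On it, by Lemma 5(a), the linearisation about $\hat Q$ amplifies by at most $h^{-0.13}e^{\lambda\cdot\text{(elapsed time)}}$.

Let $S$ solve this linear equation, starting at $t_1'$ from the data of $y\cos kn$ truncated to $|n|\le n_h/2$. Then $|S|\le Ch^{-0.13}e^{\lambda t'}$. By Lemma 2, $S$ is smaller than any power of $h$ near $|n|=n_h$. By Lemma 2 and Duhamel's formula,
$$S=y\cos kn+O(h^{0.7}e^{\lambda t'})\qquad(|n|\le n_h/4),$$
and the same holds for $\dot S$.

Restrict $S$ to $|n|\le n_h$, switch it on smoothly during $[t_1',t_1'+1]$, and extend it evenly in $t$. Call the result $\tilde S$. On $\mathcal P'=\mathcal P\cap\{|t|\le t_*+t_2'\}$ we have $|\tilde S|\le h^{29}$. The residual $\tilde{\mathcal R}$ of $Q+\tilde S$ there consists of $\mathcal R$, the cutoff terms and $\tilde S^2$. Its $L^2$ norm is at most $h^{59}$. By Lemma 4, the equation
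$$Pv=\mathbf 1_{\mathcal P'}\big[m_n(\tilde{\mathcal R}-2\tilde Sv-v^2)-P_1v\big]$$
is a contraction on a ball $\|v\|_{H^2}\le Ch^{33}$ of even functions. Thus $q^*=Q+\tilde S+v$ solves (2) exactly on $\mathcal P'$, with $F=0$ and $\dot q^*(0)=0$.

At time $t_2'$ we have $q^*-Q=U+O(h^{0.7}e^{\lambda t_2'})$ for $|n|\le n_h/4$, velocities included. We continue by solving
$$\ddot Z+(1-2\hat Q)Z-Z^2-\kappa\Delta Z=-\mathcal R\,\mathbf 1_{|n|\le n_h}$$
on $\mathbb Z$, with the data of $q^*-Q$ for $|n|\le n_h/4$ and those of $U$ elsewhere. The integral of $\|U\|_\infty$ up to $t_\sharp$ is finite. Lemma 5(a) and Gronwall's inequality therefore give $|Z-U|\le h^{1/2}e^{\lambda t'}$ up to $t_\sharp$. So $Q+Z$ is an exact solution for $|n|<n_h-1$, and its modulus reaches $K+1-o(1)$ at a site $|n|\le J$.

Consider the cone of Lemma 2 with $n_1=n_h$, $t_0=0$ and $t_1=t_*+t_2'$. By (11), its points satisfy
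$$|\xi|\le2c_0(m_1+1)(\sigma_*-\sigma)_++O(hn_h),\qquad 0\le\sigma\le\sigma_*+O(hn_h).$$
Since $w\ge(R-\sigma)/2\ge(1+\sigma_*-\sigma)/2$, our choice of $\Gamma$ places the cone inside $\mathcal P'$.

Let $|n|\le N_0=O(h^{-5})$ be its base together with the adjacent sites, and set $b_n=q_n^*(0)-x_+(e_0)$. At $\sigma=0$ we have $w=R/2$. So (12) gives
$$\sum b_n^2\le Ch^{-5}\big(R^{-3/4}+p\big)^2+Ch^{66}\le Ch,$$
which is less than $\delta^2$ for small $h$.

Take any solution as in the Theorem, with $\eta$ small, and suppose that it exists up to $t_*+t_\sharp+1$. By Lemma 1 it is bounded by $K$ up to $t_*+t_\sharp$. By Lemma 2 it follows $q^*$ up to $t_*+t_2'$. A second application, with $n_1=n_h/8$, shows that it then follows $Q+Z$ near $n=0$. It therefore exceeds $K$, which is a contradiction. This proves the Theorem with $T=t_*+t_\sharp+2$. ∎

We turn to the consequences for the driven chain. First let $F=A\sin(\omega t+\theta_0)$ act for a finite time only. Assume that this pulse leaves a single unit, initially at rest, inside the well with energy $e_0/6>0$. One period at the band edge $\omega=1$ does so for every small $A>0$, since it produces the amplitude $\pi A+O(A^2)$.

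**Corollary 1.** *Fix such a pulse, however weak. Let $\kappa\in(0,1/10]$, or let $\kappa$ be larger and outside a null set. Then every sufficiently long ring has an open set of escaping initial states arbitrarily close to rest in $\ell^2$, and so of arbitrarily small total energy. The required length depends on how close they are to be. None of these states escapes if the pulse is omitted or if $\kappa=0$.*

*Proof.* Choose a time after the pulse at which the uniform solution starting from rest is at $x_+(e_0)$. Add the displacements $b_n$ at that time and solve backwards. The operator $\Delta$ is bounded on $\ell^2$ independently of $N$. So the resulting state at $t=0$ has $\ell^2$ norm $O(\delta)$ and energy $O(\delta^2)$. By the Theorem it escapes, and so do its neighbours.

Without the pulse, energy conservation confines these states near the strict local minimum $q=0$. For $\kappa=0$, each unit ends the pulse inside the well with energy close to $e_0/6<1/6$. ∎

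Next we consider permanent driving, with the random initial conditions of [3]. The velocities vanish, and the $q_n(0)$ are independent and uniform in $(-\varepsilon,\varepsilon)$, where $0<\varepsilon<1/2$.

**Corollary 2.** *For every $\kappa\in(0,1/10]$, for almost every larger $\kappa$, and for every such $\varepsilon$, there are $N_0,T,\eta,\gamma>0$ with the following property. For all amplitudes $A\le\eta$, all frequencies and phases, and all $N>2N_0$,*
$$\mathrm{Prob}\,(\text{escape before }T)\ge1-e^{-\gamma N}.$$

*Proof.* Choose $e_0$ from a fixed sequence tending to zero, with $x_+(e_0)<\varepsilon/2$, and take $\delta<\varepsilon/2$. A block of $2N_0+1$ sites satisfies the hypothesis of the Theorem with a probability $\pi_0>0$. Disjoint blocks are independent, and one such block suffices. The probability of no escape is therefore at most $(1-\pi_0)^{\lfloor N/(2N_0+1)\rfloor}$. ∎

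For $\kappa=0$ the outcome is the opposite. Since $dm/de>0$, Moser's twist theorem [16] provides, for given $\omega$ and small $A$, an invariant curve of the period map that encloses all these initial states. No uncoupled unit ever escapes.

In summary, the cooperative escape observed in [3] persists in long chains however weak the field is, at the coupling used there and at almost every other coupling. The field only has to excite a uniform oscillation. A perturbation of arbitrarily small $\ell^2$ norm can then concentrate the energy of that oscillation until the barrier is crossed.

These statements have definite limits. The lengths and times obtained are very large and not explicit, so the fast escape of 100 units remains a numerical finding. The escaping states of Corollary 1 are special. Corollary 2 concerns typical states, but it holds also for $A=0$: in a long enough chain the field is not needed, and no frequency window arises at these amplitudes. We have not treated the permanent amplitude $0.003$ itself. Nor have we shown that a permanent resonant field of given small amplitude frees states of arbitrarily small total energy.
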